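\documentclass[10pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{teo}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}

\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\newtheorem{defi}[lm]{Definition}

\numberwithin{equation}{section}

\title[Generic long-time behavior]{Long-time behavior\\ for the porous medium equation\\ with generic sign-changing data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirichlet problem for the Porous Medium Equation on a smooth bounded domain, with no restriction on the sign or on the energy of the initial datum. In every dimension we prove that, outside an exceptional set of data, all the limit points of the rescaled solution correspond to stable solutions of a sublinear Lane-Emden equation. The exceptional set is meagre in $L^1$, and it meets every line in a natural class of increasing lines at most countably many times. In dimension two we deduce that the generic solution converges to a single nontrivial profile, for every domain and every exponent.
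\par
For nearly spherical domains in any dimension, and for any domain when the exponent is close to $1$, we show that each of these lines contains exactly one threshold datum. The data above it are attracted by the positive profile, those below it by the negative one.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview}
Throughout the paper $N\ge 2$ and $\Omega\subset\mathbb{R}^N$ is an open bounded connected set with $C^\infty$ boundary. Given $m>1$ and $\Phi(s)=|s|^{m-1}\,s$, we study the {\it Porous Medium Equation} (PME)
\begin{equation}
\label{PME}
\left\{\begin{array}{rcll}
\partial_t u&=&\Delta \Phi(u), & \mbox{ in } \Omega\times (0,+\infty),\\
u&=&0, & \mbox{ on } \partial\Omega\times(0,+\infty),\\
u(\cdot,0)&=&u_0,& \mbox{ in } \Omega,
\end{array}
\right.
\end{equation}
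for a datum $u_0\in L^1(\Omega)$ of arbitrary sign. We set
\[
\alpha=\frac{1}{m-1},\qquad q=\frac{m+1}{m},\qquad \gamma=\frac{2}{2-q}>2,\qquad f(s)=\Phi^{-1}(s)=|s|^{q-2}\,s.
\]
The function $t^{-\alpha}f(\phi)$ solves the PME exactly when $\phi$ solves the sublinear Lane-Emden equation
\begin{equation}
\label{LE}
-\Delta\phi=\alpha\,|\phi|^{q-2}\,\phi,\qquad \phi\in W^{1,2}_0(\Omega).
\end{equation}
We call {\it profiles} the solutions of \eqref{LE}, and we write $w$ for the only positive one. The basic question is whether $t^\alpha u(\cdot,t)$ converges as $t$ goes to $+\infty$ and, if so, which profiles are actually observed.

For nontrivial $u_0\ge 0$ the limit is $f(w)$, by the results of Aronson and Peletier \cite{AP} and V\'azquez \cite{Va}. On an interval, convergence holds for data of any sign \cite[Theorem 2.6]{Va}; the proof uses the complete list of the profiles. In higher dimension, Brasco and Volzone \cite{BV} obtained convergence to $\pm f(w)$ under the condition
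\begin{equation}
\label{small}
\frac12\int_\Omega|\nabla \Phi(u_0)|^2\,dx-\frac{\alpha}{q}\int_\Omega|\Phi(u_0)|^q\,dx<\Lambda_2,
\end{equation}
where $\Lambda_2$ is the second critical level of this functional. Franzina and Volzone \cite{FV} extended their theorem to the fractional PME. Without \eqref{small}, it is known that the limit points come from profiles \cite[Section 5]{BV} and that the rate $t^{-\alpha}$ is sharp for nontrivial data of finite energy \cite{AS}. We know of no convergence theorem for general sign-changing data of large energy when $N\ge 2$.

Two obstacles appear above the level $\Lambda_2$. First, profiles may come in continua, as observed in \cite{BV} for the disk. Second, $f'$ is infinite on the nodal set of a profile, so that the \L ojasiewicz-Simon method, used in \cite{FS} for nonnegative solutions, is not available. Our aim is to replace \eqref{small} with a condition which is satisfied by generic data, whatever their energy.

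\subsection{Main results}
Let $\omega(u_0)$ be the set of the limit points of $\Phi(t^\alpha u(\cdot,t))$ in $C(\overline\Omega)$, as $t$ goes to $+\infty$. For a profile $\phi$ we set
\[
V_\phi=\alpha\,f'(\phi)=\alpha\,(q-1)\,|\phi|^{q-2},
\]
with the value $+\infty$ where $\phi$ vanishes.

\begin{defi}
A profile $\phi$ is {\it stable} if
\begin{equation}
\label{stable}
\int_\Omega V_\phi\,\eta^2\,dx\le \int_\Omega|\nabla\eta|^2\,dx,\qquad \mbox{ for every }\eta\in W^{1,2}_0(\Omega),
\end{equation}
and {\it unstable} otherwise. The {\it exceptional set} is
\[
\mathcal{E}=\Big\{u_0\in L^1(\Omega)\, :\, \omega(u_0)\mbox{ contains an unstable profile}\Big\}.
\]
A function $h\in L^1(\Omega)\setminus\{0\}$ is an {\it admissible direction} at $u_0$ if $h\ge 0$ and $|u_0|\le C\,h$ for some $C>0$.
\end{defi}

A stable profile is different from zero almost everywhere. In particular, the null profile is unstable. Our first result says that $\mathcal{E}$ is very small.

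\begin{teo}[Generic stability]
\label{teo:A}
Let $N\ge 2$ and $m>1$. Then:
\begin{itemize}
\item[\it (i)] $\mathcal{E}$ is contained in a countable union of closed nowhere dense subsets of $L^1(\Omega)$;
\vskip.1cm
\item[\it (ii)] for every $u_0\in L^1(\Omega)$ and every admissible direction $h$ at $u_0$, we have $u_0+\sigma\,h\in\mathcal{E}$ for at most countably many $\sigma\in\mathbb{R}$.
\end{itemize}
\end{teo}

The next theorem is our main result. In the plane, it settles the convergence problem for generic data.

\begin{teo}[Generic convergence]
\label{teo:B}
Let $m>1$ and $u_0\in L^1(\Omega)\setminus\mathcal{E}$. Assume that
\begin{itemize}
\item[\it (a)] either $N=2$;
\vskip.1cm
\item[\it (b)] or $N\ge 3$ and the embedding $W^{1,2}_0(\Omega)\hookrightarrow L^2(\Omega;V_\psi\,dx)$ is compact for at least one $\psi\in\omega(u_0)$.
\end{itemize}
Then there is a stable profile $\phi\not\equiv 0$ such that
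\[
\lim_{t\to+\infty}\big\|t^\alpha\,u(\cdot,t)-\Phi^{-1}(\phi)\big\|_{L^\infty(\Omega)}=0.
\]
\end{teo}

\begin{oss}
One can take $h=1$ if $u_0$ is bounded, and $h=|u_0|$ for every $u_0\not\equiv0$. Write $u_0^+=\max\{u_0,0\}$ and $u_0^-=\min\{u_0,0\}$. Multiplying the datum by a positive constant does not change $\omega(u_0)$, so the second choice gives the following statement. If $N=2$ and $u_0\in L^1(\Omega)\setminus\{0\}$, then the rescaled solution starting from $u_0^++\lambda\,u_0^-$ converges to a nontrivial limit for all but countably many $\lambda>0$.
\end{oss}

In several cases we can identify the limit, in every dimension. Let
\[
\mathcal{B}_\pm=\Big\{u_0\in L^1(\Omega)\, :\, \omega(u_0)=\{\pm w\}\Big\}.
\]

\begin{teo}[Sharp threshold]
\label{teo:C}
Let $N\ge 2$ and suppose that one of the following holds:
\begin{enumerate}
\item[A.] $m>1$ and $\Omega$ is a ball, a spherical shell, or a $C^2$ deformation of one of these sets which is small enough, depending on $m$;
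\vskip.1cm
\item[B.] $\Omega$ is arbitrary and $1<m\le m_0$, for a suitable $m_0=m_0(\Omega)>1$.
\end{enumerate}
Then $\mathcal{B}_+\cup\mathcal{B}_-$ is open and dense in $L^1(\Omega)$. For every $u_0\in L^1(\Omega)$ and every admissible direction $h$ at $u_0$, there is $\sigma^*\in\mathbb{R}$ such that
\[
u_0+\sigma\,h\in\mathcal{B}_+\ \Longleftrightarrow\ \sigma>\sigma^*,\qquad\qquad u_0+\sigma\,h\in\mathcal{B}_-\ \Longleftrightarrow\ \sigma<\sigma^*.
\]
For bounded data and $h=1$, the map $u_0\mapsto\sigma^*$ is $1$-Lipschitz with respect to the $L^\infty$ norm.
\end{teo}

Thus, in cases A and B, the conclusion of \cite{BV} holds for all the bounded data which lie off a single Lipschitz hypersurface.

\begin{oss}[What is not proved]
For $N\ge3$ and a general pair $(\Omega,m)$, Theorem \ref{teo:A} is unconditional, but we obtain uniqueness of the limit only under hypothesis {\it (b)}, which we have not been able to remove. We make no claim on the convergence of the solutions starting in $\mathcal{E}$. Finally, some restriction on $(\Omega,m)$ has to be expected in Theorem \ref{teo:C}, in view of the dumbbell examples in \cite{BMPTW}.
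\end{oss}

\subsection{Methods of proof}
Our model is the theory of strongly monotone semiflows. The non-ordering of limit sets and the countability of the bad data on ordered arcs are ideas of Hirsch \cite{Hi}. Generic convergence is due to Pol\'a\v{c}ik \cite{Po}, and threshold hypersurfaces appear in Tak\'a\v{c} \cite{Ta}; see also \cite{Li} for the role of stable equilibria. These results do not apply to \eqref{PME}. The flow has finite speed of propagation, so it is not strongly monotone, and the convergence theorems require a compact linearization, which we do not have. We use three ingredients instead.

The first one is a second order relation. The potentials $(-\Delta)^{-1}u$ solve the dual PME (see \cite{BHV}), which has its own comparison principle. By Hopf's Lemma, distinct ordered solutions have {\it strongly} ordered potentials. This replaces strong monotonicity.

The second one is the scaling invariance, used in the spirit of B\'enilan and Crandall \cite{BC}. The solutions starting from $u_0\pm\sigma h$ enclose all the small time shifts of the rescaled orbit of $u_0$, so their gap bounds the speed of this orbit. Near an unstable profile a weighted integral of the gap grows exponentially. If the gap tends to zero, the orbit can then neither stay near such a profile nor travel away from it. This leads to Theorem \ref{teo:A}, with no linearization of the flow.

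The third one is needed to exclude a continuum of mutually crossing stable profiles. This is easy when $V_\phi$ is a compact perturbation of the Laplacian. However, a profile may vanish to order $\gamma$ at a point, and then $V_\phi$ behaves like a Hardy potential. Even in the plane, \eqref{stable} does not forbid this behavior on the boundary. By a Baire argument we find a profile of the continuum whose singular points survive in all the nearby ones. A weighted estimate then yields a nontrivial solution of the linearized equation which vanishes faster than linearly at a boundary point, against Hopf's Lemma. The expansions at the zeros are variants of those of Caffarelli and Friedman \cite{CF} and Soave and Terracini \cite{ST}; we prove them because we need them on the boundary, with uniform constants. Weighted estimates near a cone are a familiar tool for minimal hypersurfaces, see \cite{HS}.

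\subsection{Plan of the paper}
Section \ref{sec:2} recalls the known results we use. Section \ref{sec:3} deals with the potentials and Section \ref{sec:4} with the dynamics near unstable profiles. Stable profiles are studied in Section \ref{sec:5} and, for $N=2$, in Section \ref{sec:6}. The main theorems are proved in Section \ref{sec:7}. Two appendices contain the expansion at a zero and a lemma on an ordinary differential equation.

\section{Preliminaries}
\label{sec:2}

\subsection{Notation}
We set $d(x)=\mathrm{dist}(x,\partial\Omega)$ and $\|\eta\|_{W^{1,2}_0(\Omega)}=\|\nabla\eta\|_{L^2(\Omega)}$. We write $\varphi\ll\psi$ if $\psi-\varphi\ge c\,d$ for some $c>0$. Among the functions of $C^1(\overline\Omega)$ vanishing on $\partial\Omega$, this relation is open for the $C^1$ topology. We use Hopf's Lemma in the following form: a nonnegative superharmonic function on $\Omega$ is either identically zero or $\gg0$. The inverse of $-\Delta$ with Dirichlet conditions is denoted by $G$. It is continuous from $L^p(\Omega)$ to $C^1(\overline\Omega)$ for $p>N$.

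\subsection{Profiles}
Let $\mathcal{S}$ be the set of all the profiles. Testing \eqref{LE} with $\phi$ shows that $\mathcal{S}$ is bounded in $W^{1,2}_0(\Omega)$. By elliptic regularity, $\mathcal{S}$ is then contained in $C^2(\overline\Omega)$, bounded in $C^{1,1/2}(\overline\Omega)$ and compact in $C^1(\overline\Omega)$. In particular the $C^0$ and $C^1$ topologies agree on it. The only nontrivial profiles of constant sign are $\pm w$, see \cite[Section 3]{BV}. Since $f$ is increasing, Hopf's Lemma gives
\begin{equation}
\label{strong}
\phi,\psi\in\mathcal{S},\quad \phi\le\psi,\quad \phi\not\equiv\psi\qquad\Longrightarrow\qquad \phi\ll\psi.
\end{equation}

\subsection{Solutions to the PME}
The next statement collects results from \cite[Chapters 5--7]{VaBook}; for the last item see also \cite{DB}.

\begin{teo}
\label{teo:known}
Problem \eqref{PME} generates a semigroup of order-preserving contractions on $L^1(\Omega)$, whose orbits belong to $C([0,+\infty);L^1(\Omega))$. Moreover:
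\begin{itemize}
\item[\it (i)] for $\lambda>0$, the solution with datum $\lambda\,u_0$ is $\lambda\,u(x,\lambda^{m-1}t)$;
\vskip.1cm
\item[\it (ii)] $|u(\cdot,t)|\le t^{-\alpha}f(w)$, and $u$ is a weak solution with $\Phi(u)\in L^2_{\rm loc}((0,+\infty);W^{1,2}_0(\Omega))$;
\vskip.1cm
\item[\it (iii)] on each compact subset of $\Omega\times(0,+\infty)$, $u$ has a modulus of continuity independent of $u_0$.
\end{itemize}
\end{teo}

To each datum we associate the {\it rescaled solution} and its {\it potential}
\[
v(x,s)=e^{\alpha s}\,u(x,e^s),\qquad Z(s)=\alpha\,G\,v(s),\qquad s\in\mathbb{R}.
\]
They satisfy
\begin{equation}
\label{rescaled}
\partial_sv=\Delta\Phi(v)+\alpha\,v,\qquad \partial_s Z=\alpha\,\big(Z-\Phi(v)\big).
\end{equation}
We also count among the rescaled solutions the stationary ones $v=f(\phi)$, with $\phi\in\mathcal{S}$. Their potential is $\phi$. By Theorem \ref{teo:known}:
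\begin{itemize}
\item the datum $e^{\alpha k}u_0$ produces the rescaled solution $v(s+k)$;
\item $|v|\le f(w)$, the function $v$ is continuous on $\overline\Omega\times\mathbb{R}$, and $\{v(s)\}_{s\in\mathbb{R}}$ is relatively compact in $C(\overline\Omega)$;
\item for fixed $s$, the map $u_0\mapsto Z(s)$ is continuous from $L^1(\Omega)$ to $C^1(\overline\Omega)$.
\end{itemize}
Hence $\omega(u_0)$ is nonempty, compact and connected. It is contained in $\mathcal{S}$: this is proved in \cite[Section 5]{BV} for data with $\Phi(u_0)\in W^{1,2}_0(\Omega)$, and it is enough to start the flow at a time when $\Phi(v(s))\in W^{1,2}_0(\Omega)$. Consequently $\omega(u_0)$ is also the set of the limit points of $Z(s)$ in $C^1(\overline\Omega)$, and by \eqref{rescaled}
\begin{equation}
\label{slow}
\lim_{s\to+\infty}\|\partial_sZ(s)\|_{L^\infty(\Omega)}=0.
\end{equation}

\section{Comparison of the potentials}
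\label{sec:3}

\begin{lm}
\label{lm:dual}
Let $v_1,v_2$ be rescaled solutions, with potentials $Z_1,Z_2$. If $Z_1(s_0)\le Z_2(s_0)$, then $Z_1(s)\le Z_2(s)$ for every $s\ge s_0$.
\end{lm}
\begin{proof}
The function $W=e^{-\alpha s}\,G(v_1-v_2)$ satisfies
\[
\partial_sW=-e^{-\alpha s}\big(\Phi(v_1)-\Phi(v_2)\big),\qquad \Delta W=-e^{-\alpha s}\,(v_1-v_2),
\]
and both right-hand sides are continuous. Let $\varepsilon>0$ and suppose that $W-\varepsilon\,(s-s_0)$ has a positive maximum over $\overline\Omega\times[s_0,s_1]$, attained at $(x,s)$. Then $x\in\Omega$, $s>s_0$ and $\partial_sW(x,s)\ge\varepsilon$. Thus $v_1<v_2$ near $(x,s)$, and $W(\cdot,s)$ is strictly subharmonic near its maximum point $x$. This is impossible. We conclude by letting $\varepsilon$ go to $0$.
\end{proof}

\begin{lm}[Non-ordering]
\label{lm:unordered}
If $\phi,\psi\in\omega(u_0)$ and $\phi\le\psi$, then $\phi=\psi$.
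\end{lm}
\begin{proof}
Otherwise $\phi\ll\psi$ by \eqref{strong}, so there are $s_1\in\mathbb{R}$ and $k>0$ with $Z(s_1)\le Z(s_1+k)$. By Lemma \ref{lm:dual} the sequence $Z(s_1+n\,k)$ is nondecreasing, hence convergent. By \eqref{slow} the whole family $Z(s)$ converges, which contradicts $\phi\ne\psi$.
\end{proof}

We will measure the height of a limit set through
\[
M(u_0)=\max_{\phi\in\omega(u_0)}\int_\Omega\phi\,dx=\limsup_{s\to+\infty}\int_\Omega Z(s)\,dx.
\]

\begin{lm}
\label{lm:M}
Let $u_1,u_2\in L^1(\Omega)$ be distinct data with $u_1\le u_2$. Then $M\ge M(u_1)$ on a neighborhood of $u_2$ in $L^1(\Omega)$.
\end{lm}
\begin{proof}
If $s_0$ is sufficiently negative, $v_1(s_0)$ and $v_2(s_0)$ are ordered and distinct. Thus $Z_1(s_0)\ll Z_2(s_0)$. By continuity, the potential of any datum close to $u_2$ lies above $Z_1$ at time $s_0$, and hence at all later times.
\end{proof}

The same idea gives a criterion for selecting the positive profile, with no assumption on the energy.

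\begin{lm}
\label{lm:basin}
We have $u_0\in\mathcal{B}_+$ if and only if $Z(s_0)\gg0$ for some $s_0\in\mathbb{R}$. In particular, $\mathcal{B}_+$ and $\mathcal{B}_-=-\mathcal{B}_+$ are open in $L^1(\Omega)$.
\end{lm}
\begin{proof}
The condition is necessary, because $w\gg0$. Conversely, the datum $\varepsilon f(w)$ has the potential
\[
Z_\varepsilon(s)=e^{\alpha s}\,(e^s+\varepsilon^{1-m})^{-\alpha}\,w,
\]
which tends to $w$ as $s$ goes to $+\infty$. If $Z(s_0)\gg0$, then $Z_\varepsilon(s_0)\le Z(s_0)$ for $\varepsilon$ small. Thus $Z_\varepsilon(s)\le Z(s)\le w$ for $s\ge s_0$.
\end{proof}

\section{Unstable profiles}
\label{sec:4}

\begin{lm}
\label{lm:growth}
Let $\phi$ be an unstable profile. There exist $\delta,\kappa,C>0$ and a bounded function $\eta>0$ on $\Omega$ with the following property. If $v_1\le v_2$ are rescaled solutions and
\[
D(s)=\int_\Omega\big(v_2(s)-v_1(s)\big)\,\eta\,dx,
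\]
then $D'\ge-C\,D$ on $\mathbb{R}$. Moreover, $D'\ge\kappa\,D$ on every interval where $\|v_i(s)-f(\phi)\|_{L^\infty(\Omega)}\le\delta$ for $i=1,2$.
\end{lm}
\begin{proof}
Let $b=\Phi'(f(\phi))=m\,|\phi|^{2-q}$, so that $V_\phi=\alpha/b$. Since \eqref{stable} fails, by monotone convergence there is $\varepsilon>0$ such that the first eigenvalue $\mu$ of
\[
-\Delta\eta=\mu\,\frac{\eta}{b+\varepsilon},\qquad \eta\in W^{1,2}_0(\Omega),
\]
is smaller than $\alpha$. Let $\eta$ be a positive eigenfunction. From \eqref{rescaled} we get
\[
D'=\alpha\,D-\mu\int_\Omega\frac{\Phi(v_2)-\Phi(v_1)}{b+\varepsilon}\,\eta\,dx.
\]
The first claim follows since rescaled solutions are uniformly bounded. If $\delta$ is small and $v_1,v_2$ are within $\delta$ of $f(\phi)$, then $\Phi(v_2)-\Phi(v_1)\le(b+\varepsilon)\,(v_2-v_1)$. This gives the second claim with $\kappa=\alpha-\mu$.
\end{proof}

In the rest of this section $h$ is an admissible direction at $u_0$. We denote by $v_\sigma$ the rescaled solution with datum $u_0+\sigma h$, and we write $v=v_0$.

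\begin{prop}
\label{prop:gap}
If $\|v_\sigma(s)-v_{-\sigma}(s)\|_{L^\infty(\Omega)}\to0$ as $s\to+\infty$ for some $\sigma>0$, then $u_0\notin\mathcal{E}$.
\end{prop}
\begin{proof}
Since $|u_0|\le Ch$, there is $k_0>0$ such that $u_0-\sigma h\le e^{\alpha k}u_0\le u_0+\sigma h$ for $0\le k\le k_0$. By comparison,
\begin{equation}
\label{shift}
v_{-\sigma}(s)\le v(s+k)\le v_\sigma(s),\qquad\mbox{ for every } s\in\mathbb{R},\ 0\le k\le k_0.
\end{equation}
Suppose that $\phi\in\omega(u_0)$ is unstable and apply Lemma \ref{lm:growth} to the pair $v_{-\sigma}\le v_\sigma$. By assumption $D(s)\to0$. On the other hand $D$ is positive for very negative $s$, and it stays positive because $D'\ge-CD$.

For large $s$, both $v_{\pm\sigma}(s)$ are within $\delta/2$ of $v(s)$. If $v(s)$ were within $\delta/2$ of $f(\phi)$ for all large $s$, then $D$ would grow exponentially, which is not the case. Hence we can find $s_n\to+\infty$ with $v(s_n)\to f(\phi)$, and a first time $s_n'>s_n$ such that
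\begin{equation}
\label{exit}
\|v(s_n')-f(\phi)\|_{L^\infty(\Omega)}=\frac{\delta}{2}.
\end{equation}
For $s\in[s_n,s_n']$ we have $D(s)\le e^{-\kappa(s_n'-s)}D(s_n')$. We divide this interval at the points $s_n+j\,k_0$ and use \eqref{shift} on each piece. This yields
\[
\int_\Omega|v(s_n')-v(s_n)|\,\eta\,dx\le\sum_{0\le j\le (s_n'-s_n)/k_0}D(s_n+j\,k_0)\le\frac{D(s_n')}{1-e^{-\kappa k_0}}\longrightarrow0.
\]
Since $\eta>0$ and the orbit is relatively compact in $C(\overline\Omega)$, we get that $v(s_n')\to f(\phi)$ uniformly. This contradicts \eqref{exit}.
\end{proof}

\begin{prop}[Exceptional data are jump points]
\label{prop:jump}
Let $u_0\in\mathcal{E}$. There is $\varepsilon>0$ such that
\[
\mbox{either }\quad \inf_{\sigma>0}M(u_0+\sigma h)\ge M(u_0)+\varepsilon\qquad\mbox{ or }\quad \inf_{\sigma>0}M(-u_0+\sigma h)\ge M(-u_0)+\varepsilon.
\]
\end{prop}
\begin{proof}
Recall that $v_\sigma$ is monotone in $\sigma$ and that the equation is odd. By Proposition \ref{prop:gap}, up to replacing $u_0$ with $-u_0$, we may assume that $v_\sigma(s)-v(s)$ does not tend to $0$, for any $\sigma>0$. We set $K=\omega(u_0)$ and
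\[
\mathcal{A}=\Big\{\psi\in\mathcal{S}\, :\, \phi\ll\psi\ \mbox{ for every }\phi\in K\Big\}.
\]
We first show that $\omega(u_0+\sigma h)$ meets $\mathcal{A}$ for every $\sigma>0$. Along a suitable sequence of times we obtain distinct profiles $\phi\in K$ and $\psi\in\omega(u_0+\sigma h)$ with $\phi\le\psi$. By Lemma \ref{lm:unordered}, $\psi\notin K$. Then \eqref{strong} shows that the nonempty closed set $\{\phi'\in K:\phi'\le\psi\}$ coincides with $\{\phi'\in K:\phi'\ll\psi\}$, which is open in $K$. As $K$ is connected, $\psi\in\mathcal{A}$.

It remains to prove that $\inf_{\psi\in\mathcal{A}}\int_\Omega\psi\,dx>M(u_0)$. If not, there are $\psi_n\in\mathcal{A}$ converging to a profile $\psi$ which lies above all the elements of $K$ and has $\int_\Omega\psi\,dx\le M(u_0)$. Then $\psi$ coincides with an element of $K$ of maximal integral. Lemma \ref{lm:unordered} gives $K=\{\psi\}$, so $\psi$ is unstable. For large $n$, we apply Lemma \ref{lm:growth} to the stationary solutions $f(\psi)\le f(\psi_n)$. Here $D$ is a positive constant, while $D'\ge\kappa D$. This is absurd.
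\end{proof}

\section{Stable profiles}
\label{sec:5}

For a stable profile $\phi$ we have $V_\phi\in L^1_{\rm loc}(\Omega)$, and the quadratic form
\[
Q_\phi(\eta)=\int_\Omega|\nabla\eta|^2\,dx-\int_\Omega V_\phi\,\eta^2\,dx
\]
is nonnegative and continuous on $W^{1,2}_0(\Omega)$.

\begin{lm}
\label{lm:ground}
Let $\phi$ be stable. If $\eta\in W^{1,2}_0(\Omega)\setminus\{0\}$ and $Q_\phi(\eta)\le0$, then $\eta\gg0$ or $-\eta\gg0$.
\end{lm}
\begin{proof}
Since $Q_\phi(\eta)=Q_\phi(\eta^+)+Q_\phi(\eta^-)$, both $\eta^\pm$ minimize $Q_\phi$ and solve $-\Delta\eta^\pm=V_\phi\,\eta^\pm$. So $\eta^+$ and $-\eta^-$ are nonnegative and superharmonic, and Hopf's Lemma applies to each of them.
\end{proof}

Let $\phi$ be stable and let $\phi_n\to\phi$ in $\mathcal{S}$. The difference $\xi_n=\phi_n-\phi$ solves
\begin{equation}
\label{diff}
-\Delta\xi_n=c_n\,\xi_n,\qquad c_n=\alpha\,\frac{f(\phi_n)-f(\phi)}{\phi_n-\phi},
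\end{equation}
where we put $c_n=V_\phi$ on $\{\xi_n=0\}$. For every $s\ne1$ we have $0\le (f(s)-1)/(s-1)\le2$. By homogeneity, this gives
\begin{equation}
\label{secant}
0\le c_n\le2\,m\,V_\phi,\qquad c_n\to V_\phi\ \mbox{ a.\,e. in }\Omega.
\end{equation}

\begin{prop}
\label{prop:compact}
Let $\phi$ be a stable profile such that $W^{1,2}_0(\Omega)\hookrightarrow L^2(\Omega;V_\phi\,dx)$ is compact. If $\phi_n\to\phi$ in $\mathcal{S}$, then $\phi_n-\phi$ does not change sign for large $n$.
\end{prop}
\begin{proof}
Assume that $\xi_n$ changes sign along a subsequence. Let $\eta_{n,1}$ and $\eta_{n,2}$ be its positive and negative parts, normalized in $W^{1,2}_0(\Omega)$. Testing \eqref{diff} with them gives $\int_\Omega c_n\,\eta_{n,i}^2\,dx=1$. Up to a subsequence, $\eta_{n,i}$ converges to some $\eta_i$, weakly in $W^{1,2}_0(\Omega)$, strongly in $L^2(\Omega;V_\phi\,dx)$ and almost everywhere. By \eqref{secant},
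\[
\int_\Omega V_\phi\,\eta_i^2\,dx=1\ge\int_\Omega|\nabla\eta_i|^2\,dx.
\]
Lemma \ref{lm:ground} yields $|\eta_1|\gg0$ and $|\eta_2|\gg0$, while $\eta_1\,\eta_2=0$ almost everywhere.
\end{proof}

The proof of the next result relies on the classical use of derivatives as test functions.

\begin{prop}
\label{prop:onlyw}
In cases {\rm A} and {\rm B} of Theorem \ref{teo:C}, every stable profile is $w$ or $-w$.
\end{prop}
\begin{proof}
It suffices to show that a stable profile does not change sign.
\vskip.2cm\noindent
{\bf Part 1: balls and shells.} We center $\Omega$ at the origin. Let $\phi$ be stable. We approximate $f$ by $s\,(s^2+\varepsilon)^{(q-2)/2}$ and use that $f'(\phi)\in L^1_{\rm loc}(\Omega)$. This shows that $f(\phi)\in W^{1,1}_{\rm loc}(\Omega)$, with gradient $f'(\phi)\,\nabla\phi$. Hence the functions $\partial_1\phi$ and $x_i\,\partial_j\phi-x_j\,\partial_i\phi$ are distributional solutions of $-\Delta\xi=V_\phi\,\xi$.

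The function $\xi=x_i\,\partial_j\phi-x_j\,\partial_i\phi$ belongs to $W^{1,2}_0(\Omega)$, so $Q_\phi(\xi)=0$. It has zero mean, thus it vanishes by Lemma \ref{lm:ground}. Therefore $\phi$ is radial.

If $\phi$ changes sign, its maximum and its minimum are attained at two interior radii, which we call $r_1<r_2$. The function $\xi=\partial_1\phi\cdot 1_{\{r_1<|x|<r_2\}}$ is Lipschitz, nontrivial and compactly supported in $\Omega$. Testing the equation for $\partial_1\phi$ with it, we obtain $Q_\phi(\xi)=0$. This contradicts Lemma \ref{lm:ground}.
\vskip.2cm\noindent
{\bf Part 2: deformations.} Let $\Omega$ be as in Part 1 and let $T_n$ be diffeomorphisms converging to the identity in $C^2(\overline\Omega)$. Suppose that $\phi_n$ is a stable sign-changing profile on $T_n(\Omega)$. By the $W^{2,p}$ estimates, a subsequence of $\phi_n\circ T_n$ converges in $C^1(\overline\Omega)$ to a profile on $\Omega$. The limit is stable by Fatou's Lemma, so it is $\pm w$. Since $w\gg0$, the function $\phi_n$ has constant sign for large $n$, a contradiction.
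\vskip.2cm\noindent
{\bf Part 3: exponents close to $1$.} Suppose that $m_n\to1$ and that $\phi_n$ is a stable sign-changing profile for the exponent $m_n$. The function $\varphi_n=\phi_n/\|\phi_n\|_{L^\infty(\Omega)}$ solves $-\Delta\varphi_n=\lambda_n\,|\varphi_n|^{q_n-2}\,\varphi_n$ for some $\lambda_n>0$, and $V_{\phi_n}\ge\lambda_n/m_n$. Thus \eqref{stable} gives $\lambda_n\le m_n\,\lambda_1(\Omega)$, where $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue. A subsequence of $\varphi_n$ then converges in $C^1(\overline\Omega)$ to a nontrivial solution of $-\Delta\varphi=\lambda\,\varphi$, with $\lambda\le\lambda_1(\Omega)$. This is a first eigenfunction, so $\varphi\gg0$ or $-\varphi\gg0$. We conclude as in Part 2.
\end{proof}

\section{Stable profiles in the plane}
\label{sec:6}

In this section $N=2$.

\subsection{Zeros of a profile}
Each component of $\partial\Omega$ has a collar in $\Omega$ which is conformally equivalent to a strip $(\mathbb{R}/L\mathbb{Z})\times(0,3)$, with $L>6$. The equivalence is smooth up to $\{x_2=0\}$, with nonvanishing derivative. Indeed, it is enough to compose a Riemann map with a logarithm and a dilation, and to use the Kellogg-Warschawski Theorem \cite[Theorem 3.6]{Pom}. We fix these coordinates once and for all, and we extend each profile as an odd function of $x_2$. Near an interior point we only dilate the Euclidean coordinates.

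In both cases, on the disk of radius $2$ around the chosen point $z\in\overline\Omega$ the equation becomes
\[
-\Delta\phi=J\,f(\phi),
\]
where $J$ is a positive Lipschitz function, independent of $\phi$. Dirichlet integrals are unchanged, and so are the measures $V_\phi\,dx$ and $c_n\,dx$, provided that we replace $\alpha$ with $J$ in their definitions. We will do so without further notice.

If $\phi(z)=0$, we set
\[
\psi(\tau,\theta)=e^{\gamma\tau}\,\phi\big(z+e^{-\tau}(\cos\theta,\sin\theta)\big),\qquad \tau\ge0,\ \theta\in\mathbb{S}^1.
\]
Since $\gamma\,(2-q)=2$, this function solves
\begin{equation}
\label{cyl}
\psi_{\tau\tau}-2\,\gamma\,\psi_\tau+\gamma^2\,\psi+\psi_{\theta\theta}=-J\,f(\psi).
\end{equation}
It is odd in $\theta$ when $z\in\partial\Omega$. If $\gamma$ is an integer, we denote by $a(\tau,\cdot)$ the orthogonal projection of $\psi(\tau,\cdot)$ on the span of $\cos(\gamma\theta)$ and $\sin(\gamma\theta)$. Otherwise we put $a=0$. We also set
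\[
R=\psi-a,\qquad A(\tau)=1+\|a(\tau,\cdot)\|_{L^2(\mathbb{S}^1)}.
\]
The following alternative is proved in Appendix \ref{app:A}.

\begin{lm}
\label{lm:zeros}
Let $z\in\overline\Omega$ be a zero of $\phi\in\mathcal{S}$. Exactly one of the following holds.
\begin{itemize}
\item[\it (i)] There is a nontrivial homogeneous harmonic polynomial $P$, of degree $1\le\ell<\gamma$, such that $r^{-\ell}\phi(z+r\,\cdot)\to P$ in $C^1_{\rm loc}(\mathbb{R}^2)$ as $r\to0$.
\vskip.1cm
\item[\it (ii)] For every $\tau\ge0$ we have
\begin{equation}
\label{critical}
A\le C\,(1+\tau)^\frac{1}{2-q},\qquad |\psi_\tau|+|R|+|R_\theta|\le C\,A^{q-1},\qquad \|\psi\|_{C^{1,1/2}([\tau,\tau+1]\times\mathbb{S}^1)}\le C\,A.
\end{equation}
If $z\in\partial\Omega$, the constant $C$ is independent of $\phi$ and $z$.
\end{itemize}
\end{lm}

In case {\it (ii)} we say that $z$ is a {\it critical zero}. Since the constants are uniform, the set
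\[
\Sigma=\Big\{(\phi,z)\in\mathcal{S}\times\partial\Omega\, :\, z\mbox{ is a critical zero of }\phi\Big\}
\]
is closed. For $(\phi,z)\in\Sigma$ we consider the Weiss-type energy
\[
E(\tau)=\int_{\mathbb{S}^1}\left(\frac12\,\psi_\tau^2+\frac{\gamma^2}{2}\,\psi^2-\frac12\,\psi_\theta^2+\frac{J}{q}\,|\psi|^q\right)d\theta-C_0\,e^{-\tau/2}.
\]
By \eqref{cyl}, the derivative of the integral is $2\gamma\int\psi_\tau^2\,d\theta+q^{-1}\int J_\tau\,|\psi|^q\,d\theta$, and $|J_\tau|\le C\,e^{-\tau}$. In view of \eqref{critical}, we can fix $C_0$ so that, for all $(\phi,z)\in\Sigma$,
\begin{equation}
\label{mono}
E'(\tau)\ge2\,\gamma\int_{\mathbb{S}^1}\psi_\tau^2\,d\theta.
\end{equation}
By orthogonality, $a$ gives no contribution to $\int(\gamma^2\psi^2-\psi_\theta^2)\,d\theta$. Since $2\,(q-1)<q$, from \eqref{critical} we obtain
\begin{equation}
\label{EA}
\frac{1}{C}\,A(\tau)^q-C\le E(\tau)\le C\,A(\tau)^q.
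\end{equation}
We define
\[
\Theta(\phi,z)=\lim_{\tau\to+\infty}E(\tau)=\sup_{\tau\ge0}E(\tau)\in(-\infty,+\infty].
\]
This is a supremum of continuous functions on $\Sigma$, hence it is lower semicontinuous. We call $z$ {\it conical} if $\Theta(\phi,z)<+\infty$, and {\it logarithmic} otherwise.

\begin{lm}[Persistence of the cone]
\label{lm:cone}
Let $\phi$ be stable and let $z\in\partial\Omega$ be a conical zero. There is a nontrivial odd solution $\chi$ of
\begin{equation}
\label{ODE}
\chi''+\gamma^2\,\chi+J(z)\,f(\chi)=0\qquad\mbox{ on }\mathbb{S}^1
\end{equation}
such that, setting $H=r^\gamma\chi(\theta)$, we have $r^{-\gamma}\phi(z+r\,\cdot)\to H$ in $C^1_{\rm loc}(\mathbb{R}^2\setminus\{0\})$ as $r\to0$.

Moreover, suppose that $(\phi_n,z_n)\in\Sigma$ converges to $(\phi,z)$ and that $\limsup_n\Theta(\phi_n,z_n)\le\Theta(\phi,z)$. Then, for large $n$,
\begin{equation}
\label{upper}
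|\phi_n(x)|\le C\,|x-z_n|^\gamma,\qquad\mbox{ for }|x-z_n|\le1,
\end{equation}
and $r_n^{-\gamma}\phi_n(z_n+r_n\,\cdot)\to H$ locally uniformly on $\mathbb{R}^2$, for every sequence $r_n\to0^+$.
\end{lm}
\begin{proof}
By \eqref{EA} the function $A$ is bounded. Then \eqref{critical} and \eqref{mono} show that every limit of $\psi(\tau_n+\cdot,\cdot)$, with $\tau_n\to+\infty$, is independent of $\tau$ and is an odd solution of \eqref{ODE}. Inequality \eqref{stable} passes to the corresponding blow-up by Fatou's Lemma, so these limits are nontrivial. They form a connected set, and each of them is isolated by Lemma \ref{lm:ODE}. Hence there is only one limit $\chi$.

Let $\psi_n$ and $E_n$ be associated with $(\phi_n,z_n)$. For large $n$ the energies $E_n$ are uniformly bounded from above. Thus the $\psi_n$ are bounded in $C^{1,1/2}$, which proves \eqref{upper}. By \eqref{mono},
\[
\limsup_{n\to\infty}\,2\,\gamma\int_T^{+\infty}\!\!\int_{\mathbb{S}^1}|\partial_\tau\psi_n|^2\,d\theta\,d\tau\le\Theta(\phi,z)-E(T),
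\]
and the right-hand side tends to $0$ as $T$ goes to $+\infty$. Therefore, whenever $\tau_n\to+\infty$, every limit of $\psi_n(\tau_n+\cdot,\cdot)$ is again an odd solution of \eqref{ODE}.

Suppose that $\|\psi_n(\tau_n,\cdot)-\chi\|_{L^\infty}\ge\varepsilon>0$ along a subsequence. By reducing $\varepsilon$, we may assume that no odd solution of \eqref{ODE} has distance exactly $\varepsilon$ from $\chi$. Since $\psi_n\to\psi$ locally uniformly, there are $\tau_n'\le\tau_n$ with $\tau_n'\to+\infty$ and $\psi_n(\tau_n',\cdot)\to\chi$. At some intermediate value of $\tau$, the distance between $\psi_n$ and $\chi$ equals $\varepsilon$. Passing to the limit, we get a contradiction. Hence $\psi_n(\tau_n,\cdot)\to\chi$ for every $\tau_n\to+\infty$. Together with \eqref{upper}, this gives the last assertion.
\end{proof}

We now fix $p>1$ such that $p\,(2-q)<1$ and $p\,\ell\,(2-q)<2$ for every integer $\ell<\gamma$. We write $\mathcal{R}_r(z)=B_r(z)\setminus B_{r/2}(z)$.

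\begin{lm}
\label{lm:weight}
Let $\phi$ be stable. Then $\phi$ has finitely many critical zeros, all lying on $\partial\Omega$, and $V_\phi$ belongs to $L^p$ near every other point of $\overline\Omega$. Moreover:
\begin{itemize}
\item[\it (i)] if $z$ is conical, then $r^2\,V_\phi(z+r\,\cdot)$ is bounded in $L^p(\mathcal{R}_1(0))$ as $r\to0$;
\vskip.1cm
\item[\it (ii)] if $\mathcal{N}$ is a neighborhood of the conical zeros, the restriction map from $W^{1,2}_0(\Omega)$ to $L^2(\Omega\setminus\mathcal{N};V_\phi\,dx)$ is compact.
\end{itemize}
\end{lm}
\begin{proof}
We use the following elementary fact. Suppose that $g_r\to g$ in $C^1$ near a closed annulus, and that $\nabla g\ne0$ on $\{g=0\}$. Then $|g_r|^{q-2}$ is eventually bounded in $L^p$ of the annulus, because $p\,(2-q)<1$.

At a zero which is not critical, we apply this with $g=P$ and we get
\[
\int_{\mathcal{R}_r(z)}V_\phi^p\,dx\le C\,r^{2-p\,\ell\,(2-q)}.
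\]
Summing over dyadic radii, we see that $V_\phi\in L^p$ near $z$.

At a critical zero, \eqref{critical} gives $V_\phi\ge c\,r^{-2}\,(1+|\log r|)^{-1}$, with $r=|x-z|$. So $V_\phi$ is not integrable near $z$. Since $V_\phi\in L^1_{\rm loc}(\Omega)$, the point $z$ must be on $\partial\Omega$.

If $z$ is conical, we take $g=H$. The zeros of $\chi$ are simple by Lemma \ref{lm:ODE}, so we obtain {\it (i)}.

If $z$ is logarithmic, then $A(\tau)\to+\infty$ by \eqref{EA}. In particular $\gamma$ is an integer and, by oddness, $a(\tau,\cdot)$ is a multiple of $\sin(\gamma\theta)$. By \eqref{critical}, the functions $r^{-\gamma}\phi(z+r\,\cdot)/A(-\log r)$ converge in $C^1_{\rm loc}(\mathbb{R}^2\setminus\{0\})$ to a nonzero multiple of $\mathrm{Im}\,(x_1+i\,x_2)^\gamma$. Hence $r^2\,V_\phi(z+r\,\cdot)\to0$ in $L^p(\mathcal{R}_1(0))$. A function $\eta\in W^{1,2}_0(\Omega)$ vanishes on the flat part of the boundary of each half annulus. So we can use the H\"older and Sobolev-Poincar\'e inequalities on each dyadic half annulus and sum, to get
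\begin{equation}
\label{log}
\int_{B_r(z)\cap\{x_2>0\}}V_\phi\,\eta^2\,dx\le o(1)\,\|\eta\|^2_{W^{1,2}_0(\Omega)},\qquad\mbox{ as }r\to0,
\end{equation}
uniformly in $\eta$.

In both cases $V_\phi$ is locally in $L^p$ on a punctured neighborhood of $z$, which therefore contains no critical zeros. The set of the critical zeros is closed and discrete, hence finite. Finally, {\it (ii)} follows from \eqref{log} and the compact embedding $W^{1,2}_0(\Omega)\hookrightarrow L^{2p/(p-1)}(\Omega)$.
\end{proof}

\subsection{Continua of stable profiles}

\begin{prop}
\label{prop:plane}
Let $N=2$ and let $K$ be a nonempty compact connected set of stable profiles. If no two distinct elements of $K$ are ordered, then $K$ is a single point.
\end{prop}
\begin{proof}
We argue by contradiction, so that $K$ has no isolated points. We divide the proof into four steps.
\vskip.2cm\noindent
{\bf Step 1: choice of a profile.} Let $j\in\mathbb{Q}$ and let $I$ vary in a countable family of closed arcs, whose interiors form a base of $\partial\Omega$. The set
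\[
K_{j,I}=\Big\{\phi\in K\, :\, \mbox{there is }z\in I\mbox{ with }(\phi,z)\in\Sigma\mbox{ and }\Theta(\phi,z)\le j\Big\}
\]
is closed, since $\Sigma$ is compact and $\Theta$ is lower semicontinuous. By Baire's Theorem there is $\phi\in K$ which lies on the relative boundary of none of these sets. We take $\phi_n\in K\setminus\{\phi\}$ converging to $\phi$. By assumption, each $\xi_n=\phi_n-\phi$ changes sign. By Proposition \ref{prop:compact} and Lemma \ref{lm:weight}, $\phi$ has at least one conical zero.

Let $z$ be any of the conical zeros. If $z\in I$ and $j>\Theta(\phi,z)$, then $\phi$ is an interior point of $K_{j,I}$, thus $\phi_n\in K_{j,I}$ for large $n$. By a diagonal argument there are critical zeros $z_n\to z$ of $\phi_n$ such that $\limsup_n\Theta(\phi_n,z_n)\le\Theta(\phi,z)$. Lemma \ref{lm:cone} then applies.

We translate the coordinates so that $z=0$ and $z_n=(b_n,0)$. The Dirichlet operator
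\[
L=-\frac{d^2}{d\theta^2}-J(0)\,f'(\chi)\qquad\mbox{ on }(0,\pi)
\]
has discrete spectrum, since $f'(\chi)\in L^p$. As $\gamma>2$, we can choose $\beta$ such that
\[
1<\beta<\gamma-1,\qquad\beta^2\mbox{ is not an eigenvalue of }L.
\]
We fix a small $r_0>0$ such that $B_{2r_0}$ contains no other critical zero of $\phi$, and we set
\[
\Lambda_n=\sup_{0<|x|\le r_0}\frac{|\xi_n(x)|}{(|x|+|b_n|)^\beta}.
\]
By \eqref{upper}, which holds for $\phi$ as well, for large $n$ we have
\begin{equation}
\label{xi}
|\xi_n(x)|\le C\,(|x|+|b_n|)^\gamma\qquad\mbox{ on }B_{r_0}.
\end{equation}
Thus $\Lambda_n$ is finite. If it is positive, it is attained at some point $x_n\in\overline{B_{r_0}}$ with $|x_n|+|b_n|>0$.
\vskip.2cm\noindent
{\bf Step 2: motion of the vertex.} We claim that
\begin{equation}
\label{vertex}
|b_n|^{\gamma-\beta}=o(\Lambda_n).
\end{equation}
Otherwise, along a subsequence, the numbers $b_n$ are nonzero, have a fixed sign and satisfy $\Lambda_n\le C\,|b_n|^{\gamma-\beta}$. By Lemma \ref{lm:cone},
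\[
|b_n|^{-\gamma}\,\xi_n(|b_n|\,x)\longrightarrow H(x\mp e_1)-H(x),
\]
and the limit is bounded in absolute value by $C\,(1+|x|)^\beta$. We replace $x$ with $\varrho\,x$, divide by $\varrho^{\gamma-1}$ and let $\varrho$ go to $+\infty$. Since $\beta<\gamma-1$, this gives $\partial_1H\equiv0$. Then $H=c\,x_2^\gamma$ for $x_2>0$, and the equation $-\Delta H=J(0)\,f(H)$ reads $-\gamma\,(\gamma-1)\,c=J(0)\,f(c)$. This forces $c=0$, while $\chi$ is nontrivial.
\vskip.2cm\noindent
{\bf Step 3: the weighted estimate.} We claim that, for large $n$,
\begin{equation}
\label{weighted}
\Lambda_n\le C\,\|\xi_n\|_{W^{1,2}_0(\Omega)}.
\end{equation}
Suppose that $\|\xi_n\|_{W^{1,2}_0(\Omega)}=o(\Lambda_n)$ along a subsequence. By \eqref{secant} and Lemma \ref{lm:weight}, the coefficients $c_n$ are bounded in $L^p_{\rm loc}(B_{2r_0}\setminus\{0\})$. The local boundedness estimate for \eqref{diff} gives $|\xi_n|\le C_\delta\,\|\xi_n\|_{W^{1,2}_0(\Omega)}$ on $\overline{B_{r_0}}\setminus B_\delta$, for every $\delta>0$. Hence $r_n:=|x_n|\to0$. By \eqref{xi} we have $\Lambda_n\le C\,(r_n+|b_n|)^{\gamma-\beta}$. Comparing with \eqref{vertex}, we get $r_n>0$ and $|b_n|=o(r_n)$.

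The functions
\[
\zeta_n(x)=\frac{\xi_n(r_n\,x)}{\Lambda_n\,r_n^\beta}
\]
are odd in $x_2$ and satisfy
\[
|\zeta_n(x)|\le(|x|+o(1))^\beta,\qquad|\zeta_n(x_n/r_n)|\ge1,\qquad-\Delta\zeta_n=r_n^2\,c_n(r_n\,x)\,\zeta_n.
\]
The coefficients $r_n^2\,c_n(r_n\,\cdot)$ are bounded in $L^p_{\rm loc}(\mathbb{R}^2\setminus\{0\})$, by \eqref{secant} and Lemma \ref{lm:weight}{\it (i)}. They converge almost everywhere to $J(0)\,f'(H)$, because both $r_n^{-\gamma}\phi(r_n\,\cdot)$ and $r_n^{-\gamma}\phi_n(r_n\,\cdot)$ converge to $H$. By the $W^{2,p}$ estimates, a subsequence of $\zeta_n$ converges locally uniformly on $\mathbb{R}^2\setminus\{0\}$ to a function $\zeta\not\equiv0$, odd in $x_2$, such that
\[
-\Delta\zeta=\frac{J(0)\,f'(\chi(\theta))}{r^2}\,\zeta,\qquad|\zeta|\le r^\beta.
\]
We expand $\zeta(r,\cdot)$ in the eigenfunctions of $L$. The coefficient $y$ relative to an eigenvalue $\lambda$ solves $(r\,\partial_r)^2y=\lambda\,y$, and $|y(r)|\le C\,r^\beta$ on the whole half-line $(0,+\infty)$. Since $\lambda\ne\beta^2$, this forces $y\equiv0$. Thus $\zeta\equiv0$, a contradiction.
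\vskip.2cm\noindent
{\bf Step 4: conclusion.} Let $\eta_n=\xi_n/\|\xi_n\|_{W^{1,2}_0(\Omega)}$. Up to a subsequence, $\eta_n$ converges to some $\eta$, weakly in $W^{1,2}_0(\Omega)$ and almost everywhere. By \eqref{diff} we have $\int_\Omega c_n\,\eta_n^2\,dx=1$. We show that this integral does not concentrate at the conical zeros.

On $B_{|b_n|}$ we use \eqref{xi} and the inequality $c_n\,\xi_n^2\le C\,|\xi_n|^q$, which follows from the H\"older continuity of $f$. Outside this disk we use \eqref{secant}, the definition of $\Lambda_n$ and Lemma \ref{lm:weight}{\it (i)}. Since $\gamma\,q+2=2\,\gamma$, for small $\delta>0$ we get
\[
\int_{B_\delta}c_n\,\xi_n^2\,dx\le C\,|b_n|^{2\gamma}+C\,\Lambda_n^2\int_{B_\delta}V_\phi\,|x|^{2\beta}\,dx\le C\,\Lambda_n^2\,\big(|b_n|^{2\beta}+\delta^{2\beta}\big),
\]
where we also used \eqref{vertex}. By \eqref{weighted},
\[
\limsup_{n\to\infty}\int_{B_\delta}c_n\,\eta_n^2\,dx\le C\,\delta^{2\beta}.
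\]
Such an estimate holds at each of the finitely many conical zeros. Outside these disks we can pass to the limit, thanks to \eqref{secant} and Lemma \ref{lm:weight}{\it (ii)}. Letting $\delta$ go to $0$, we obtain
\[
\int_\Omega V_\phi\,\eta^2\,dx\ge1\ge\int_\Omega|\nabla\eta|^2\,dx.
\]
Lemma \ref{lm:ground} gives $|\eta|\ge c\,d$. On the other hand, \eqref{weighted} yields $|\eta(x)|\le C\,|x|^\beta$ near a conical zero, with $\beta>1$. These two bounds are incompatible along the normal direction.
\end{proof}

\section{Proof of the main results}
\label{sec:7}

\begin{proof}[Proof of Theorem \ref{teo:A}]
We start with {\it (ii)}. The direction $h$ is admissible at every point $u_\sigma=u_0+\sigma h$. The functions $\sigma\mapsto M(u_\sigma)$ and $\sigma\mapsto M(-u_\sigma)$ are monotone by Lemma \ref{lm:M}. If $u_\sigma\in\mathcal{E}$, one of them is discontinuous at $\sigma$ by Proposition \ref{prop:jump}. This can happen for at most countably many values.

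For {\it (i)}, given $r\in\mathbb{Q}$ let $\mathcal{O}_r$ be the interior of $\{M>r\}$ in $L^1(\Omega)$. Its boundary is closed and nowhere dense. Take $u_0\in\mathcal{E}$ and $h=1+|u_0|$. In the first alternative of Proposition \ref{prop:jump}, we choose a rational number $r$ with $M(u_0)<r<M(u_0)+\varepsilon$. For every $\sigma>0$, Lemma \ref{lm:M} applied to $u_0+\sigma h/2\le u_0+\sigma h$ shows that $u_0+\sigma h\in\mathcal{O}_r$. Since $u_0\notin\mathcal{O}_r$, we get $u_0\in\partial\mathcal{O}_r$. In the second alternative we obtain in the same way $-u_0\in\partial\mathcal{O}_r$, for some $r\in\mathbb{Q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:B}]
The set $\omega(u_0)$ is nonempty, compact and connected. It consists of stable profiles, and no two of them are ordered by Lemma \ref{lm:unordered}. In case {\it (a)} it is a single point by Proposition \ref{prop:plane}. In case {\it (b)}, Proposition \ref{prop:compact} shows that $\psi$ is isolated in $\omega(u_0)$, so that $\omega(u_0)=\{\psi\}$. The uniform convergence follows from the relative compactness of the orbit in $C(\overline\Omega)$. The limit is nontrivial because it is stable.
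\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:C}]
By Proposition \ref{prop:onlyw} and the connectedness of the limit sets, every datum outside $\mathcal{E}$ belongs to $\mathcal{B}_+\cup\mathcal{B}_-$. This union is open by Lemma \ref{lm:basin} and dense by Theorem \ref{teo:A}. By comparison and the bound $|v|\le f(w)$, a datum lying above an element of $\mathcal{B}_+$ is in $\mathcal{B}_+$. Likewise, a datum lying below an element of $\mathcal{B}_-$ is in $\mathcal{B}_-$.

Let $u_\sigma=u_0+\sigma h$ and $\sigma^*=\inf\{\sigma:u_\sigma\in\mathcal{B}_+\}$. For large $|\sigma|$ the datum $u_\sigma$ has the sign of $\sigma$, and the values with $u_\sigma\notin\mathcal{E}$ are dense. Hence $\sigma^*$ is finite, and $u_\sigma\in\mathcal{B}_+$ for $\sigma>\sigma^*$. If $\sigma<\sigma^*$, we pick $\sigma'\in(\sigma,\sigma^*)$ with $u_{\sigma'}\notin\mathcal{E}$. Then $u_{\sigma'}\in\mathcal{B}_-$, and so $u_\sigma\in\mathcal{B}_-$. The datum $u_{\sigma^*}$ lies in neither basin, since these are open and disjoint.

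Finally, let $u_0,\widetilde u_0$ be bounded and let $h=1$. From $u_0\le\widetilde u_0+\|u_0-\widetilde u_0\|_{L^\infty(\Omega)}$ we get $\sigma^*(\widetilde u_0)\le\sigma^*(u_0)+\|u_0-\widetilde u_0\|_{L^\infty(\Omega)}$. We conclude by exchanging the two data.
\end{proof}

\appendix

\section{Expansion at a zero}
\label{app:A}

\begin{proof}[Proof of Lemma \ref{lm:zeros}]
We write $\|\cdot\|$ for the norm of $L^2(\mathbb{S}^1)$, and we set $\rho(\tau)=\|\psi(\tau,\cdot)\|$. Since $\phi$ is $C^1$ and vanishes at $z$, we have $|\psi|+|\psi_\tau|\le C\,e^{(\gamma-1)\tau}$. Let $\psi_k$ and $g_k$ be the Fourier coefficients of $\psi$ and $g=J\,f(\psi)$. We define $y_k$ by
\begin{equation}
\label{first}
\psi_k'=(\gamma-|k|)\,\psi_k+y_k.
\end{equation}
Equation \eqref{cyl} becomes $y_k'-(\gamma+|k|)\,y_k=-g_k$. The growth bound then gives
\[
y_k(\tau)=\int_\tau^{+\infty}e^{-(\gamma+|k|)(s-\tau)}\,g_k(s)\,ds.
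\]
Let $y$ be the function with coefficients $y_k$. By the Minkowski and H\"older inequalities,
\begin{equation}
\label{y}
\|y(\tau)\|\le C\int_\tau^{+\infty}e^{-\gamma(s-\tau)}\,\rho(s)^{q-1}\,ds.
\end{equation}
We distinguish two cases, according to the value of
\[
\kappa=\limsup_{\tau\to+\infty}\frac{\log(1+\rho(\tau))}{\tau}\in[0,\gamma-1].
\]
{\bf Case $\kappa>0$.} Choose $\lambda\in((q-1)\kappa,\kappa)$ such that $\gamma-\lambda$ is not an integer. By \eqref{y}, $\|y(\tau)\|=O(e^{\lambda\tau})$. We integrate \eqref{first} from $+\infty$ when $\gamma-|k|>\lambda$, and from $0$ otherwise. For suitable constants $p_k$, this gives
\[
\psi(\tau,\theta)=\sum_{|k|<\gamma-\lambda}p_k\,e^{(\gamma-|k|)\tau}\,e^{ik\theta}+O(e^{\lambda\tau})\qquad\mbox{ in }L^2(\mathbb{S}^1).
\]
Since $\lambda<\kappa\le\gamma-1$, we have $p_0=0$ and the sum is nontrivial. Let $\ell$ be the least $|k|$ with $p_k\ne0$. Then $1\le\ell<\gamma$, and $\phi_r=r^{-\ell}\phi(z+r\,\cdot)$ converges in $L^2_{\rm loc}(\mathbb{R}^2)$ to a nontrivial homogeneous harmonic polynomial of degree $\ell$. As $|\Delta\phi_r|\le C\,r^{2-\ell(2-q)}\,|\phi_r|^{q-1}$ and $\ell\,(2-q)<2$, the convergence holds in $C^1_{\rm loc}(\mathbb{R}^2)$. This is {\it (i)}.
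\vskip.2cm\noindent
{\bf Case $\kappa=0$.} We integrate \eqref{first} from $+\infty$ when $|k|<\gamma$; no homogeneous term appears, because $\kappa=0$. When $|k|>\gamma$ we integrate from $0$, while $\psi_k'=y_k$ if $|k|=\gamma$. Together with \eqref{y}, this yields
\[
\|a_\tau(\tau)\|+\|R(\tau)\|\le C+C\int_0^{+\infty}e^{-\delta|\tau-s|}\,\rho(s)^{q-1}\,ds,
\]
for some $\delta=\delta(\gamma)>0$. The quantity
\[
\nu(\tau)=\sup_{s\ge0}\,e^{-\delta|\tau-s|}\,\big(1+\rho(s)\big)
\]
is finite, and $\nu(s)\le e^{\delta|\tau-s|}\,\nu(\tau)$. Since $q-1<1$, we get $\|a_\tau(\tau)\|+\|R(\tau)\|\le C\,\nu(\tau)^{q-1}$. Consequently,
\[
1+\rho(s)\le A(\tau)+C\,\nu(\tau)^{q-1}\,e^{\delta(q-1)|\tau-s|},\qquad\mbox{ for every }s\ge0.
\]
Thus $\nu\le A+C\,\nu^{q-1}$, which implies $\nu\le C\,A$. In particular $|A'|\le C\,A^{q-1}$, and this proves the first estimate in \eqref{critical}.

The remaining ones are immediate for $\tau\le3$. For $\tau\ge3$, interior elliptic estimates for \eqref{cyl} give
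\[
\|\psi\|_{C^{1,1/2}([\tau-2,\tau+2]\times\mathbb{S}^1)}\le C\,A(\tau).
\]
On this cylinder, $R$ solves an equation with the same left-hand side as \eqref{cyl}. Its right-hand side is bounded by $C\,A(\tau)^{q-1}$, and so is the $L^2$ norm of $R$. Hence $|R|+|R_\tau|+|R_\theta|\le C\,A(\tau)^{q-1}$ at $\tau$. Recalling the bound on $a_\tau$, we obtain \eqref{critical}.

The constants in this case depend only on $q$, on the bounds for $J$ and on the $C^{1,1/2}$ norm of $\phi$. They are therefore uniform for $\phi\in\mathcal{S}$ and $z\in\partial\Omega$. Finally, {\it (i)} and {\it (ii)} exclude each other, since they imply $\kappa>0$ and $\kappa=0$, respectively.
\end{proof}

\section{An ordinary differential equation}

\begin{lm}
\label{lm:ODE}
Let $J_0>0$ and let $\mathcal{C}$ be the set of the odd $2\pi$-periodic solutions of
\[
\chi''+\gamma^2\,\chi+J_0\,f(\chi)=0.
\]
Every nontrivial $\chi\in\mathcal{C}$ has only simple zeros, and it is isolated in $\mathcal{C}$ for the uniform topology.
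\end{lm}
\begin{proof}
The quantity $(\chi')^2+\gamma^2\chi^2+2\,J_0\,|\chi|^q/q$ is a positive constant. Thus the zeros are simple, and $\chi$ is determined by its amplitude $b=\max|\chi|$ and by the sign of $\chi'(0)$. The distance between two consecutive zeros is
\[
T(b)=2\int_0^1\left(\gamma^2\,(1-s^2)+\frac{2\,J_0}{q}\,b^{q-2}\,(1-s^q)\right)^{-\frac12}ds.
\]
This function is positive, continuous and strictly increasing, because $q<2$. Since $\chi(0)=\chi(\pi)=0$, the number $\pi/T(b)$ is an integer. The possible amplitudes then form a discrete subset of $(0,+\infty)$.
\end{proof}

\end{document}
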